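\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.25in,bottom=1.25in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SOS}{\mathrm{SOS}}
\newcommand{\tEE}{\widetilde{\mathbb{E}}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the degree 4 sum-of-squares lower bound\\ for cliques in the Paley graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kunisky and Yu (2022) that degree~4 sum-of-squares (SOS) cannot certify a bound of order smaller than $p^{1/3}$ on the clique number of the Paley graph on $p$ vertices.
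The original proof estimates some thirty graph matrices, the hardest of them by means of deep results on Kloosterman sums.
Ours needs only the Cauchy-Schwarz inequality, Lagrange interpolation, and the basic correlation identity for the Legendre symbol.
The main new step is to realize the hardest graph matrix inside a larger matrix, with one row for each polynomial of degree at most two, whose Gram matrix can be computed exactly.
This also improves the bound on its norm from $O(p^{5/4})$ to $p$, the size predicted by Kunisky and Yu.
\end{abstract}

\section{Introduction}

\subsection{Bounding the Clique Number of Random Graphs}

The \emph{clique number} $\omega(G)$ of a graph $G$ is the largest size of a set of pairwise adjacent vertices.
The sum-of-squares (SOS) hierarchy gives a sequence of upper bounds $\SOS_2(G) \geq \SOS_4(G) \geq \cdots \geq \omega(G)$, each computed by a semidefinite program.
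On an Erd\H{o}s-R\'enyi graph $G \sim \mathcal{G}(n, \frac12)$, where $\omega(G)$ is typically about $2\log_2 n$, these bounds are far from the truth.
Meka, Potechin, and Wigderson \cite{MPW} showed this using a construction of Feige and Krauthgamer \cite{FK}, and Deshpande and Montanari \cite{DM} showed with the same construction that $\SOS_4(G) \geq n^{1/3 - o(1)}$ with high probability.
More elaborate constructions later gave $n^{1/2 - o(1)}$, first in degree 4 \cite{HKP,RS} and then in every constant degree \cite{BHKKMP}.

\subsection{Paley Graphs and Explicit Lower Bounds}

For a prime $p \equiv 1 \pmod 4$, the \emph{Paley graph} $G_p$ joins two elements of $\FF_p$ when they differ by a nonzero square.
It is a standard deterministic substitute for a random graph, and $\omega(G_p)$ is conjectured to be polylogarithmic in $p$.
Degree 2 SOS gives only $\omega(G_p) \leq \sqrt{p}$.
By the polynomial method, Hanson and Petridis \cite{HP} gained a factor of $\sqrt{2}$, and a recent preprint of Cochrane \cite{Cochrane} obtains $O(p^{2/5})$.
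Whether degree 4 SOS can also improve on the exponent $1/2$ is posed as an open problem in \cite{BDLNR}; see \cite{WSK} for lower bounds on a different, block-diagonal hierarchy.

Kunisky and Yu \cite{KY} proved that degree 4 SOS cannot take the exponent below $1/3$, and theirs is the only proof of this fact that we know of.
Following \cite{DM}, they take two Schur complements, expand the result into some thirty \emph{graph matrices}, and bound these along three subspaces.
Their estimates use the trace power method and Weil's bound.
The main obstacle is the matrix they call $T^{4,4,1}$, which we call $T$.
It is indexed by two-element subsets of $\FF_p$ and, with $\chi$ the Legendre symbol, has entries
\begin{equation}
    \label{eq:T}
    T_{\{a,b\},\{c,d\}} = \chi\big((a-c)(a-d)(b-c)(b-d)\big).
\end{equation}
They show $\|T\| = O(p^{5/4})$ by block-diagonalizing $T$ and applying estimates for twisted moments \cite{Liu} and correlations \cite{FKM} of Kloosterman sums, the latter of which rest on Deligne's work on the Weil conjectures.

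\subsection{Our Contributions}

We give a new proof of the main theorem of \cite{KY} that depends on no outside results.

\begin{theorem}[Kunisky and Yu]
    \label{thm:main}
    There is an absolute constant $\kappa > 0$ such that $\SOS_4(G_p) \geq \kappa p^{1/3}$ for every prime $p \equiv 1 \pmod 4$.
\end{theorem}

\noindent
There are two simplifications.
First, we prove positivity by completing squares in a single scalar expression, with no Schur complements or subspace decomposition.
All the error terms except the one involving $T$ are then controlled by the Cauchy-Schwarz inequality.
Second, we bound $T$ by an exact computation that takes less than a page.

\begin{theorem}
    \label{thm:T}
    For every prime $p \equiv 1 \pmod 4$, we have $\|T\| \leq p$.
\end{theorem}

\noindent
On the basis of numerical experiments, \cite{KY} conjectured that $\limsup_{p \to \infty} \|T\|/p = 1$.
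Theorem~\ref{thm:T} proves the upper bound in this conjecture.

\section{Preliminaries and Proof Overview}

\subsection{Notations}

From now on, $p \equiv 1 \pmod 4$ is prime and the indices $a, b, c, d$ range over $\FF_p$.
A \emph{pair} is a two-element subset of $\FF_p$.
The symbols $I$, $J$, and $\one$ stand for the identity matrix, all-ones matrix, and all-ones vector.
We write $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm.
A term $O(x)$ is at most an absolute constant times $x$ in absolute value, for every $p$.

\subsection{Problem Setup}

\subsubsection{The Degree 4 Relaxation}

The variables of the relaxation are real numbers $y_C$, called \emph{pseudomoments}, one for each set $C$ of at most four vertices of $G$:
\begin{equation}
    \label{eq:sos}
    \SOS_4(G) = \left\{
    \begin{array}{ll}
        \text{maximize} & \sum_a y_{\{a\}} \\
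        \text{subject to} & y_{\varnothing} = 1, \\
        & y_C = 0 \text{ unless $C$ is a clique}, \\
        & (y_{C \cup D})_{|C|, |D| \leq 2} \succeq 0
    \end{array}
    \right\}.
\end{equation}
Let $\tEE$ be the linear functional on polynomials of degree at most 4 in variables $x_a$ that sends a monomial to $y_C$, where $C$ is the set of indices occurring in it.
The last constraint in \eqref{eq:sos} says that $\tEE[f^2] \geq 0$ for all multilinear $f$ of degree at most 2.

\subsubsection{Paley Graphs}

The Legendre symbol $\chi$ equals $1$ on nonzero squares, $-1$ on nonsquares, and $0$ at $0$.
It is multiplicative, sums to zero over $\FF_p$, and has $\chi(-1) = 1$.
Let $S$ be the symmetric matrix with entries $S_{ab} = \chi(a - b)$.
We recall a classical identity.

\begin{proposition}
    \label{prop:S}
    $S^2 = pI - J$.
\end{proposition}
\begin{proof}
    The diagonal entries of $S^2$ equal $p - 1$.
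    For $a \neq b$ we have $(S^2)_{ab} = \sum_{c \neq b} \chi\big(\frac{a - c}{b - c}\big)$.
    The fraction takes each value other than $1$ exactly once, so the sum is $-1$.
\end{proof}

\noindent
Let $A$ be the $\{0,1\}$ adjacency matrix of $G_p$ and put $R := S - I$.
Then $R$ is symmetric, and
\begin{equation}
    \label{eq:R}
    A = \tfrac12 (J + R), \qquad R_{ab} \in \{\pm 1\}, \qquad \|R\| \leq \sqrt{p} + 1 \leq 2\sqrt{p}.
\end{equation}

\subsection{Proof Overview}

We use the same family of solutions as \cite{MPW,DM,KY}, with our own choice of weights.

\begin{definition}[Feige-Krauthgamer pseudomoments \cite{FK}]
    The \emph{FK pseudomoments} with weights $\alpha_0 = 1, \alpha_1, \dots, \alpha_4$ are $y_C = \alpha_{|C|}$ for cliques $C$, and $y_C = 0$ for all other $C$.
\end{definition}

\noindent
Only positivity needs to be checked, and we do so in three steps.
\begin{enumerate}
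    \item \textbf{Main terms.} We expand $\tEE[f^2]$ and replace each $A$ by $\frac12 J$. The result is visibly a sum of squares. We keep track of the total sum, the row sums, and the Frobenius norm of the quadratic part of $f$, which stand in for the three subspaces of \cite{MPW,DM,KY}.
    \item \textbf{Error terms.} As in those works, the error is expanded using $A = \frac12(J + R)$. Every term is controlled by \eqref{eq:R} alone, except for a 4-cycle of $R$'s, which is essentially $T$.
    \item \textbf{The 4-cycle.} The entry \eqref{eq:T} is $\chi(g(a)g(b))$ for $g(z) = (z - c)(z - d)$, so $\|Tv\|^2$ is a sum of squares indexed by such $g$. We enlarge this to a sum over \emph{all} $g$ of degree at most 2, which has a closed form. Enlarging a family by positivity is a familiar device in large sieve inequalities, and Theorem~\ref{thm:T} may be viewed as a small analog over $\FF_p[z]$ of Heath-Brown's quadratic large sieve \cite{HB}.
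\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}

We prove the following more explicit statement.

\begin{theorem}
    \label{thm:restated}
    There is an absolute constant $\kappa \in (0, 1]$ such that, for every $p$ and with $\delta := \kappa p^{-2/3}$, the FK pseudomoments of $G_p$ with weights
    \[
        \alpha_1 = \delta, \qquad \alpha_2 = 4\delta^2, \qquad \alpha_3 = 64\delta^3, \qquad \alpha_4 = 4096\delta^4
    \]
    are feasible for \eqref{eq:sos}.
\end{theorem}

\noindent
Their objective value is $p\delta = \kappa p^{1/3}$, which gives Theorem~\ref{thm:main}.

\subsection{Expanding the Square}

Let $f$ be multilinear of degree at most 2.
If $\{a, b\}$ is a non-edge, then $\tEE$ vanishes on multiples of $x_a x_b$, so deleting this monomial from $f$ does not change $\tEE[f^2]$.
We may therefore write
\[
    f = t + \ell + h, \qquad \ell = \sum_a u_a x_a, \qquad h = \sum_{a, b} V_{ab} x_a x_b,
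\]
where $t \in \RR$, $u \in \RR^{\FF_p}$, and $V$ is a symmetric matrix that vanishes wherever $A$ does, in particular on the diagonal.
Define
\[
    K_3 := \sum_{a,b,c} V_{ab} u_c A_{ac} A_{bc}, \qquad
    K_4 := \sum_{a,b,c,d} V_{ab} V_{cd} A_{ac} A_{ad} A_{bc} A_{bd},
\]
and set $\mu := \one^\top u$, $r := V\one$, and $\sigma := \one^\top V \one$.
Sorting monomials by their number of distinct indices, and recalling that $A$ has zero diagonal, we find $\tEE[\ell] = \alpha_1 \mu$, $\tEE[h] = \alpha_2 \sigma$, and
\begin{equation}
    \label{eq:expansion}
    \begin{aligned}
        \tEE[\ell^2] &= \alpha_1 \|u\|^2 + \alpha_2\, u^\top A u, \\
        \tEE[\ell h] &= 2\alpha_2\, u^\top r + \alpha_3 K_3, \\
        \tEE[h^2] &= 2\alpha_2 \|V\|_F^2 + 4\alpha_3 \tr(VAV) + \alpha_4 K_4.
    \end{aligned}
\end{equation}

\subsection{Error Bounds}

Four quantities in \eqref{eq:expansion} involve $A$.
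The next result, proved in Section~\ref{sec:bounds}, gives the cost of replacing $A$ by $\frac12 J$ in each.

\begin{proposition}
    \label{prop:errors}
    For all $u$ and $V$ as above,
    \begin{align}
        u^\top A u &= \tfrac12 \mu^2 + O\big(\sqrt{p}\, \|u\|^2\big), \label{eq:e1} \\
        \tr(VAV) &= \tfrac12 \|r\|^2 + O\big(\sqrt{p}\, \|V\|_F^2\big), \label{eq:e2} \\
        K_3 &= \tfrac14 \mu\sigma + O\big(p \|u\| \|V\|_F\big), \label{eq:e3} \\
        K_4 &= \tfrac1{16} \sigma^2 + O\big(p \|r\| \|V\|_F + p \|V\|_F^2\big). \label{eq:e4}
    \end{align}
\end{proposition}

\subsection{Final Steps}

\begin{proof}[Proof of Theorem~\ref{thm:restated}]
    Put $X := \delta^{1/2}\|u\|$, $Y := \delta^{3/2}\|r\|$, and $Z := \delta \|V\|_F$.
    Substituting the weights and Proposition~\ref{prop:errors} into \eqref{eq:expansion} gives
    \begin{align*}
        \tEE[f^2] ={}& t^2 + 2\delta t\mu + 8\delta^2 t\sigma + 2\delta^2\mu^2 + 32\delta^3\mu\sigma + 256\delta^4\sigma^2 \\
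        &+ X^2 + 16\delta^2 u^\top r + 128 Y^2 + 8Z^2 \\
        &+ O\Big(\delta\sqrt{p}\,(X^2 + Z^2) + \delta^{3/2} p\,(X + Y)Z + \delta^2 p\, Z^2\Big).
    \end{align*}
    The first line equals
    \[
        (t + \delta\mu + 4\delta^2\sigma)^2 + (\delta\mu + 12\delta^2\sigma)^2 + 96\delta^4\sigma^2 \geq 0.
    \]
    Since $\delta^2 |u^\top r| \leq XY$, the second line is at least
    \[
        \tfrac23 (X - 12Y)^2 + \tfrac13 X^2 + 32Y^2 + 8Z^2 \geq \tfrac13 (X^2 + Y^2 + Z^2).
    \]
    In the third line, each of $\delta\sqrt{p}$, $\delta^{3/2}p$, and $\delta^2 p$ is at most $\kappa$.
    Hence
    \[
        \tEE[f^2] \geq \big(\tfrac13 - O(\kappa)\big)(X^2 + Y^2 + Z^2),
    \]
    which is nonnegative once $\kappa$ is a small enough absolute constant.
\end{proof}

\section{Proofs of Error and Norm Bounds}
\label{sec:bounds}

\subsection{Direct Bounds: Proof of Proposition~\ref{prop:errors}}

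In each case we substitute $A = \frac12(J + R)$ and expand.
The term containing only $J$'s is the stated main term, so it remains to bound the terms containing an $R$.
By \eqref{eq:R} and the definition of $r$,
\begin{equation}
    \label{eq:VR}
    \|VR\|_F \leq 2\sqrt{p}\,\|V\|_F, \qquad \|VJ\|_F = \sqrt{p}\,\|r\|.
\end{equation}
Below, each of $P$ and $Q$ stands for either $J$ or $R$, and so has entries $\pm 1$.

\begin{proof}[Proof of \eqref{eq:e1} and \eqref{eq:e2}]
    The bound $|u^\top R u| \leq 2\sqrt{p}\,\|u\|^2$ gives \eqref{eq:e1}.
    Summing \eqref{eq:e1} with $u$ running over the columns of $V$ gives \eqref{eq:e2}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:e3}]
    After exchanging $a$ and $b$ if necessary, a term containing an $R$ has the form
    \[
        \sum_{a,b,c} V_{ab} u_c P_{ac} R_{bc} = \sum_{a,c} P_{ac} u_c (VR)_{ac}.
    \]
    By Cauchy-Schwarz and \eqref{eq:VR}, its absolute value is at most $\sqrt{p}\,\|u\| \|VR\|_F \leq 2p\|u\|\|V\|_F$.
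\end{proof}

\begin{proof}[Proof of \eqref{eq:e4}]
    Each term places either $J$ or $R$ on each edge of the 4-cycle $ac, cb, bd, da$.
    Suppose first that both matrices occur.
    Then an $R$-edge meets a $J$-edge at some vertex.
    The relabelings $a \leftrightarrow b$, $c \leftrightarrow d$, and $(a,b) \leftrightarrow (c,d)$ preserve the cycle and the product $V_{ab}V_{cd}$, so we may assume that $bc$ carries $R$ and $bd$ carries $J$.
    The term is then
    \[
        \sum_{a,b,c,d} V_{ab} V_{cd} P_{ac} Q_{ad} R_{bc} = \sum_{a,c} P_{ac} (VR)_{ac} (VQ)_{ca}.
    \]
    By Cauchy-Schwarz its absolute value is at most $\|VR\|_F \|VQ\|_F$, which is $O(p\|r\|\|V\|_F + p\|V\|_F^2)$ by \eqref{eq:VR}.

    The remaining term is $\sum_{a,b,c,d} V_{ab} V_{cd} R_{ac} R_{ad} R_{bc} R_{bd}$.
    The summands in which $\{a,b\}$ meets $\{c,d\}$ have total absolute value at most $4\sum_a (\sum_b |V_{ab}|)^2 \leq 4p\|V\|_F^2$.
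    Since $R$ agrees with $S$ off the diagonal and $T$ vanishes on intersecting pairs, the other summands add up to $4v^\top T v$, where $v_{\{a,b\}} := V_{ab}$.
    By Theorem~\ref{thm:T}, proved next, $|4v^\top T v| \leq 4p\|v\|^2 = 2p\|V\|_F^2$.
\end{proof}

\subsection{Summing Over All Quadratics: Proof of Theorem~\ref{thm:T}}

Let $\mathcal{Q}$ be the set of all $p^3$ polynomials in $\FF_p[z]$ of degree at most 2.
For $g \in \mathcal{Q}$ and a pair $e = \{a,b\}$, write $\chi_g(e) := \chi(g(a)g(b))$.

\begin{proposition}
    \label{prop:gram}
    For any pairs $e$ and $e'$,
    \[
        \frac{1}{p(p-1)} \sum_{g \in \mathcal{Q}} \chi_g(e)\chi_g(e') =
        \begin{cases}
            p - 1 & \text{if } e = e', \\
            0 & \text{if } |e \cap e'| = 1, \\
            1 & \text{if } e \cap e' = \varnothing.
        \end{cases}
    \]
\end{proposition}
\begin{proof}
    Evaluation at any three distinct points is a bijection from $\mathcal{Q}$ to $\FF_p^3$.
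    If $e = e'$, the sum thus counts the $p(p-1)^2$ polynomials with no root in $e$.
    If $|e \cap e'| = 1$, it equals $\sum_{w \in \FF_p^3} \chi(w_1)^2\chi(w_2)\chi(w_3) = 0$.

    Now let $e \cup e'$ consist of four distinct points $a_1, \dots, a_4$.
    Put $m_i := \prod_{j \neq i}(a_i - a_j)$ and $w_i := g(a_i)/m_i$.
    By Lagrange interpolation at these points, $w_1 + w_2 + w_3 + w_4$ is the coefficient of $z^3$ in $g$, which is zero.
    As $(w_1, w_2, w_3)$ takes each value in $\FF_p^3$ once, $g \mapsto w$ is a bijection from $\mathcal{Q}$ to the hyperplane $\sum_i w_i = 0$.
    Moreover, $m_1m_2m_3m_4 = \prod_{i<j}(a_i - a_j)^2$ is a nonzero square, so $\chi_g(e)\chi_g(e') = \chi(w_1w_2w_3w_4)$.
    Grouping terms by $s = w_1 + w_2$ and using Proposition~\ref{prop:S}, we see that the sum is
    \[
        \sum_{w_1 + \cdots + w_4 = 0} \chi(w_1w_2w_3w_4) = \sum_{s \in \FF_p} (S^2)_{0,s}(S^2)_{0,-s} = (p-1)^2 + (p-1) = p(p-1). \qedhere
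    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
    By Proposition~\ref{prop:S}, the row of $T$ indexed by $\{a,b\}$ sums to
    \[
        \frac12 \sum_{c \neq d} S_{ac}S_{bc}S_{ad}S_{bd} = \frac{((S^2)_{ab})^2 - (p-2)}{2} = \frac{3-p}{2}.
    \]
    So $\one$ is an eigenvector of the symmetric matrix $T$, with eigenvalue at most $p$ in absolute value.
    It therefore suffices to show that $\|Tv\| \leq p\|v\|$ whenever $\one^\top v = 0$.

    For each pair $\{c,d\}$, the $p - 1$ polynomials $g = \lambda(z-c)(z-d)$ with $\lambda \neq 0$ satisfy $\chi_g(e) = T_{\{c,d\},e}$ for all $e$.
    Different pairs give different polynomials.
    Adding in the nonnegative contributions of all other $g \in \mathcal{Q}$, we get
    \[
        (p-1)\|Tv\|^2 \leq \sum_{g \in \mathcal{Q}} \Big(\sum_e \chi_g(e) v_e\Big)^2
        = p(p-1)\bigg(p\|v\|^2 + (\one^\top v)^2 - \sum_a \Big(\sum_{e \ni a} v_e\Big)^2\bigg).
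    \]
    The equality is Proposition~\ref{prop:gram}, whose right-hand side is $pI_{e,e'} + 1 - |e \cap e'|$ in all three cases.
    Since $\one^\top v = 0$, we conclude that $\|Tv\|^2 \leq p^2\|v\|^2$.
\end{proof}

\end{document}
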